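\documentclass[amsmath,amssymb,twocolumn]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bq}{\begin{eqnarray}}
\newcommand{\eq}{\end{eqnarray}}
\newcommand{\nn}{\nonumber\\}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{q}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\bo}{\boldsymbol{\omega}}

\begin{document}

\title{Two-loop quantum gravitational contributions to the beta functions
of quantum electrodynamics and Yang-Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the two-loop renormalization of a gauge coupling by one graviton and
a charged loop of spin $0$, $1/2$ or $1$, for an arbitrary graviton
propagator. It is a single integral of closed-form kernels which do not depend
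on the gravitational gauge, the parametrization of the metric or the covariant
regularization of the charged loop. From it we derive the gravitational term
of order $e^3$ in the beta function of a general gauge theory coupled to
quadratic gravity, and a scheme independent form of the corresponding term for
quantum electrodynamics coupled to Einstein gravity.
\end{abstract}
\maketitle

Perturbative quantum gravity comes in two familiar forms. Einstein's theory is
not renormalizable \cite{HV,DN}, but it is predictive at low energies as an
effective field theory \cite{Donoghue}. Adding terms quadratic in the
curvature makes it renormalizable, at the price of a massive ghost
\cite{Stelle}. In either case one may ask how gravitons change the running of
a gauge coupling $e$.

At one loop the question has a long history. The power-law antiscreening
proposed by Robinson and Wilczek \cite{RW} turned out to depend on the gauge
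\cite{Pietrykowski} and was absent in other calculations \cite{Toms07,EPR}. It
was revived by Toms \cite{Toms10} and criticized in \cite{EM,ADE}, and Felipe
{\it et al.} \cite{Felipe} attributed it to an arbitrary surface term. There
is no one-loop term in quadratic gravity either \cite{FT}. The cancellation
follows from a kinematic identity valid for any graviton propagator
\cite{FLP,NA}, and Narain and Anishetty \cite{NA} gave a formal duality
argument extending it to all terms linear in $e$. Nonzero linear terms occur
in functional renormalization group flows, where they describe the dependence
on an auxiliary cutoff (see \cite{Eichhorn} for a recent review).

This leaves the two-loop term of order $e^3$ as the first place to look for a
logarithmic effect. In Einstein gravity it was studied by Bevilaqua
{\it et al.} \cite{BL}, who found a correction proportional to $Gm^2$ in
minimal subtraction and checked it in a family of de Donder gauges. The
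non-Abelian case was considered in \cite{NAB}. In quadratic gravity the term
survives for massless particles. Its possible importance was pointed out in
\cite{NA}, but to our knowledge it has not been calculated.

Our aim is to determine this term for every graviton propagator at once. As in
\cite{Felipe}, we keep apart what depends on the regularization and what does
not, now at two loops. We reduce the sum of all graphs to one integral over the
graviton momentum and find its kernels exactly. This yields the beta function
(\ref{betaquad}) in quadratic gravity and the scheme independent result
(\ref{betaE}) in Einstein gravity, which also corrects the coefficient quoted
in \cite{BL}. Our tool is a constant self-dual field, whose advantages in
two-loop quantum electrodynamics (QED) were shown by Dunne and Schubert
\cite{DS}. With gravity it has a further one: it solves the Einstein equations
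in flat space, so the whole calculation is on shell.

Consider the Euclidean action
\be
S=S_{grav}+\frac{1}{4e^2}\int d^4x\sqrt g\,F_{\mu\nu}F^{\mu\nu}+S_{ch},
\ee
where $S_{ch}$ describes a field of unit charge, mass $m$ and spin $j$. We
only require $S_{grav}$ to be diffeomorphism invariant, with the cosmological
constant tuned so that flat space is the vacuum. For
$g_{\mu\nu}=\delta_{\mu\nu}+h_{\mu\nu}+O(h^2)$ the graviton propagator is
\be\label{prop}
D_2(k^2)P^{(2)}+D_0(k^2)P^{(0)}+\dots ,
\ee
where $P^{(2)}$ and $P^{(0)}$ are the transverse projectors of spin two and
zero, and the dots are gauge dependent terms with a longitudinal index. Our
main example, with the couplings of \cite{SS}, is
\be
S_{grav}=\int d^4x\sqrt g\left[\frac{W^2}{2f_2^2}-\frac{R^2}{6f_0^2}
-\frac{R}{16\pi G}\right],
\ee
$W$ being the Weyl tensor. Then, with $M_i^2=f_i^2/16\pi G$,
\be\label{stelle}
D_2=\frac{2f_2^2}{k^2(k^2+M_2^2)},\quad
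D_0=-\frac{f_0^2}{k^2(k^2+M_0^2)} .
\ee
Einstein gravity is the limit $D_2=-2D_0=32\pi G/k^2$. We regularize by
multiplying $D_2$ and $D_0$ by arbitrary damping functions of
$k^2/\Lambda^2$, which can be done covariantly by inserting form factors in
the action.

The physical charge is defined by the coefficient of $F^2/4$ in the effective
action of a weak constant field. We take
\be\label{bg}
F_{il}=\epsilon_{ilr}B_r,\qquad F_{4i}=B_i,\qquad \bB=B\,\bn ,
\ee
on a large torus with fixed flux. This field is self-dual, has $F^2/4=B^2$,
and its stress tensor vanishes. In any metric
\be\label{bog}
\frac14\int\sqrt g\,F^2=\mbox{flux term}+\frac12\int\sqrt g\,F_-^2 ,
\ee
where $F_-$ is the anti-self-dual part and the first term does not depend on
$g$. Let $F_g$ solve Maxwell's equations in the metric $g$ with the flux of
(\ref{bg}). Its anti-self-dual part is harmonic, and harmonic forms on the
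flat torus are constant. For a graviton of nonzero momentum that part
therefore vanishes at first order in $h$ and is a constant at second order.
(The constant graviton mode is a linear change of coordinates and is left
out.) Writing $F=F_g+dA'$, we see that the Maxwell action equals the flux term
plus the action of $A'$, up to $O(h^4)$.

Thus $h$ and $A'$ are independent Gaussian fields whose propagators do not
depend on $\bB$. This recovers the one-loop cancellation of \cite{FLP,NA}. It
also shows that the two-loop graphs containing a charged loop add up to the
average of the one-loop action $\Gamma_1$ of the charged field, expanded to
second order in the fluctuations. The average over $A'$ is the ordinary
two-loop correction. The gravitational correction is the average over $h$ of
\be
\mathcal W[g]=\Gamma_1[g,F_g]\Big|_{\,\mathrm{order}\ B^2}.
\ee
The dependence of $F_g$ on $h$ accounts for the graphs in which the graviton
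turns into a photon in the external field.

The functional $\mathcal W$ is diffeomorphism invariant. It is also stationary
at flat space: its first variation involves only constant $h$, for which
$\mathcal W\propto\int\sqrt g\,F_g^2$, and the stress tensor vanishes. Its
second variation is therefore transverse and insensitive to the $O(h^2)$ terms
in the parametrization of the metric. In particular the dots in (\ref{prop})
drop out. Moreover, two covariant regularizations of the charged loop differ
at order $B^2$ by a multiple of $\int\sqrt g\,F_g^2$, and by (\ref{bog}) this
has no term quadratic in $h$. {\it The second variation of $\mathcal W$ is
finite and contains no undetermined surface term.}

The final result depends on $\bB$ only through $B^2$, so we may average over
$\bn$ before integrating over $k$. The second variation is then a combination
of $P^{(2)}$ and $P^{(0)}$. To find it we take $k$ along $t=x_4$ and
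\be\label{metric}
ds^2=e^{2\sigma}\left[dt^2+(e^{h})_{il}\,dx^idx^l\right],
\ee
where from now on $h$ is a traceless $3\times3$ matrix and both $h$ and
$\sigma$ are proportional to $\cos kt$. Per unit volume the quadratic part is
\be
\mathcal W^{(2)}=\frac{B^2}{16\pi^2}
\left[Q_2(x)\,\overline{\tr h^2}+Q_0(x)\,\overline{\sigma^2}\right],
\ee
with $x=k^2/m^2$ and a bar for the average over $t$. There are five
polarizations of spin two, and $\sigma$ has the propagator $D_0/12$. The
correction to $16\pi^2/e^2$ is thus
\be\label{I}
\mathcal I[Q]=\int\frac{d^4k}{(2\pi)^4}
\left[5D_2Q_2+\frac1{12}D_0Q_0\right].
\ee

The three spins can be treated together, using the known equality of nonzero
spectra in a self-dual field \cite{tH,DD}. Up to an index, which does not
depend on the metric,
\bq\label{Hj}
\Gamma_1&=&(-1)^{2j}\,\Tr\ln(H+m^2),\nn
H&=&-D^2+\xi R+U ,
\eq
where $H$ acts on anti-self-dual fields with $2j+1$ components. For $j=0$,
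$U=0$ and $\xi$ is the nonminimal coupling. For $j=1/2$, $H$ is the squared
Dirac operator on the chirality that has no magnetic moment term, so that
$\xi=1/4$ and $U=0$. For $j=1$ we take the $W^\pm$ of a spontaneously broken
$SU(2)$ theory, for which
$\Gamma_1=\Tr\ln(\Delta_1+m^2)-\Tr\ln(\Delta_0+m^2)$ in terms of the vector
and scalar fluctuation operators. The nonzero spectrum of $\Delta_1$ is that
of $\Delta_0$ together with that of the Laplacian on anti-self-dual two-forms.
The latter has $\xi=1/3$ and $U=-2W_-$ \cite{AHS}. With the index included,
the one-loop term in $16\pi^2/e^2$ is $b\ln(\Lambda^2/m^2)$, where
\be
b=\tfrac13,\ \tfrac43,\ -7\quad\mbox{for}\quad j=0,\ \tfrac12,\ 1 .
\ee
The constant $F_-=O(h^2)$ can be ignored here as well, because for constant
fields the quadratic part of $\Gamma_1$ is proportional to $F_+^2+F_-^2$.

Let us first set $\sigma=0$. The Maxwell solution has unchanged $F_{il}$ and
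$F_{4i}=(e^h\bB)_i$, so the potential is shifted by $\mathbf a$ with
$\dot{\mathbf a}=h\bB$ at first order. Its second order part multiplies a
vanishing current. The spin connection is $\omega_i=-\frac12S_l\dot h_{li}$,
with $\mathbf S$ the spin matrices. Furthermore $R=-\frac14\tr\dot h^2$ and,
for $j=1$, $U=\frac12\ddot h$. Let $\Pi_\mu$ be the kinetic momenta in the
field (\ref{bg}), with $[\Pi_\mu,\Pi_\nu]=iF_{\mu\nu}$. For
$h=2\epsilon\cos kt$ we have $H=\Pi^2+V_1+V_2$, where
$V_1=V_+e^{ikt}+V_-e^{-ikt}$ and
\bq\label{vertices}
V_\pm&=&-\bP\epsilon\bP\pm\frac{2i}{k}\bB\epsilon\bP
\pm ik\,\mathbf S\epsilon\bP-\delta_{j1}\frac{k^2}{2}\epsilon,\nn
V_2&=&\tfrac12\bP h^2\bP+\mathbf a^2+\bo^2+\xi R .
\eq
Terms of $V_2$ that are linear in $\bP$ or traceless in spin have been
omitted, since they do not contribute to the trace. Normalized spin traces
replace $\bo^2$ by $j(j+1)\tr\dot h^2/12$ and $U^2$ by
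$\delta_{j1}\tr\ddot h^2/12$. They also remove all cross terms between
$\bo$, $U$ and the spin independent part of $V_1$.

In the proper time representation \cite{Schwinger},
$\Tr\ln(H+m^2)=-\int_0^\infty ds\,s^{-1}e^{-m^2s}\,\Tr e^{-sH}$. Per unit
volume and per component, the second order part of $\Tr e^{-sH}$ is
$(4\pi s)^{-2}(z/\sinh z)^2\mathcal K$, where $z=Bs$ and
\be
\mathcal K=-s\langle V_2\rangle
+\frac{s^2}{2}\int_0^1du\,\langle V_1(us)V_1(0)\rangle .
\ee
The averages are taken with the weight $e^{-s\Pi^2}$ and obey Wick's theorem.
From $\Pi(\tau)=e^{-2i\tau F}\Pi$ and the cyclicity of the trace,
\be
\langle\Pi_i(us)\Pi_l(0)\rangle=\frac B2
\left(C\delta_{il}+iC'\epsilon_{ilr}n_r\right),
\ee
where $C=\cosh vz/\sinh z$, $C'=\sinh vz/\sinh z$ and $v=1-2u$. Since
$t+\bn\cdot\bP/B$ commutes with every $\Pi_\mu$, we may replace $e^{\pm ikt}$
by $e^{\mp ik\bn\cdot\bP/B}$. These exponentials shift $\bP$ by
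$\mp ikw\bn/2$ in $V_\pm$ and supply a factor $E=e^{-yw/2z}$, with
$w=\coth z-C$ and $y=k^2s$. After averaging over $\bn$ and dropping a term of
order $z^4$ we get
$\mathcal K=\mathcal K_h\overline{\tr h^2}+\mathcal K_\omega\overline{\bo^2}
+\mathcal K_U\overline{U^2}$, where
\bq
\mathcal K_h&=&-\frac z4\coth z-\frac{z^2}{3y}+\frac{\xi y}{4}\nn
&&+\frac{z^2}{4}\int_0^1du\,E\Big(C^2+\frac{C'^2}{3}\Big)\nn
&&+\frac{z^2}{3y}\int_0^1du\,E\Big(1+\frac{yw}{2z}\Big)^2,\nn
\mathcal K_\omega&=&-s+s\int_0^1du\,E\Big(zC+\frac{yw^2}{6}\Big),\nn
\mathcal K_U&=&\frac{s^2}{2}\int_0^1du\,E .
\eq

To the order needed, with $\rho=u(1-u)$, one has $zC=1+z^2(\frac13-2\rho)$,
$C'^2=1-4\rho$, $w=2z\rho$ and $E=e^{-y\rho}(1+z^2y\rho^2/3)$. The
coefficients of $z^2$ in $(z/\sinh z)^2\mathcal K$ are then
\bq\label{k2}
h:&&\frac{y}{12}\Big[5\int_0^1du\,\rho^2e^{-y\rho}-\xi\Big],\nn
\omega:&&s\Big[\frac13+\int_0^1du\,(y\rho^2-2\rho)e^{-y\rho}\Big],\nn
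U:&&\frac{s^2}{6}\int_0^1du\,(y\rho^2-1)e^{-y\rho}.
\eq
In the first line we used
\be\label{ibp}
\int_0^1du\,[2+y(1-4\rho)]\,e^{-y\rho}=2,
\ee
which holds because the integrand is $-\partial_u(ve^{-y\rho})$. The integrals
over $s$ converge and are expressed by $J_n=\int_0^1du\,(1+x\rho)^{-n}$. These
functions are elementary, since
\be
J_1=\frac{4}{\sqrt{x(x+4)}}\,\mathrm{artanh}\sqrt{\frac{x}{x+4}}
\ee
and (\ref{ibp}) implies $n(x+4)J_{n+1}=2+(4n-2)J_n$. Define
\be
X=\frac16-\frac{1-J_1}{x},\quad Y=1-J_2,\quad Z=1-J_3 .
\ee
Applying $-\int ds\,s^{-1}e^{-m^2s}$ to the three lines of (\ref{k2}) gives,
respectively,
\be\label{blocks}
\frac{\xi x-5X}{12},\qquad\frac{Y-x/3}{k^2},\qquad\frac{Z}{3m^2k^2}.
\ee
In the same units a constant potential $U$ contributes $-U/3m^2$. Collecting
terms, with $N_j=(-1)^{2j}(2j+1)$,
\bq\label{Q2}
\frac{Q_2}{N_j}&=&\frac{\xi x-5X}{12}
+\frac{j(j+1)}{12}\Big(Y-\frac x3\Big)\nn
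&&+\,\delta_{j1}\frac{xZ}{36}.
\eq

For the conformal mode we set $h=0$. Now $F_g=F$, and a Weyl rescaling turns
$H+m^2$ into a flat space operator with the connection
$\bo=-\dot\sigma\,\mathbf S$ and the additional potential
\be
m^2(e^{2\sigma}-1)-6\bar\xi(\ddot\sigma+\dot\sigma^2),\qquad
\bar\xi=\xi-\tfrac16 .
\ee
The part of the Weyl anomaly that depends on $F$ is $\int\sigma F^2$, which is
linear in $\sigma$ and does not contribute. So (\ref{blocks}) gives
\bq\label{Q0}
\frac{Q_0}{N_j}&=&-\frac23+2\bar\xi x+\frac{4(1+3\bar\xi x)^2}{3x}Z\nn
&&+\,j(j+1)\Big(Y-\frac x3\Big).
\eq
Equations (\ref{I}), (\ref{Q2}) and (\ref{Q0}) are our general result. For the
electron they simplify to
\be\label{QD}
Q_2=\frac56X-\frac18Y,\qquad Q_0=X-\frac32Y .
\ee
All kernels are $O(x)$ at small $x$, so (\ref{I}) is infrared finite even for
a $1/k^4$ propagator. A Pauli-Villars regulator for the charged loop, with
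mass proportional to $\Lambda$, adds the same integral at that mass and
produces no logarithm.

So far $m$ is the bare mass. The one-loop shift of the pole mass follows from
the same vertices at $\bB=0$, as the average of
$V_2-V_-(k^2+2k\cdot p)^{-1}V_+$ at $p^2=-m^2$. We may take the spin trace,
because the on-shell self-energy commutes with the little group of $p$. With
$\theta$ the angle between $k$ and $p$, we have $p_4=im\cos\theta$ and
$\bp^2=-m^2\sin^2\theta$, while $(\bp\epsilon\bp)^2$ averages to
$\frac{2}{15}\bp^4\tr\epsilon^2$. This gives $\delta m^2/m^2=\mathcal I[\mu]$,
where
\bq\label{mu}
\mu_2&=&-\frac18-\frac{\xi x}{4}-\frac{2A_2}{15x}
-\delta_{j1}\frac{xA_0}{12}\nn
&&+\,\frac{j(j+1)}{12}\Big(x+\frac43A_1\Big),\nn
\mu_0&=&2-6\bar\xi x-\frac{4(1+3\bar\xi x)^2}{x}A_0\nn
&&+\,j(j+1)\Big(x+\frac43A_1\Big).
\eq
Here $A_n$ is the average of $\sin^{2n}\theta/(1+4\cos^2\theta/x)$ over the
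three-sphere. In terms of the pole mass and the bare charge $e_0$,
\be\label{master}
\frac{16\pi^2}{e_{phys}^2}=\frac{16\pi^2}{e_0^2}
+b\ln\frac{\Lambda^2}{m^2}+\mathcal I[\widetilde Q],\quad
\widetilde Q=Q+b\mu ,
\ee
apart from a mass independent constant and the nongravitational two-loop
terms.

At large $x$ we need
\bq
&&X\simeq\frac16-\frac1x,\quad Y\simeq1-\frac2x,\quad
Z\simeq1-\frac1x-\frac2{x^2},\nn
&&A_0\simeq1-\frac1x+\frac2{x^2},\quad A_1\simeq\frac34-\frac1{2x},\quad
A_2\simeq\frac58 .\nonumber
\eq
The terms that grow with $x$ cancel in $\widetilde Q$. Up to $O(x^{-2}\ln x)$
we are left with
\be\label{table}
\begin{array}{c|c|c}
j&\widetilde Q_2&\widetilde Q_0\\[2pt]\hline
0&\ -1/9+7/(18x)\ &\ -48\bar\xi^2/x\ \\[2pt]
1/2&-5/72-3/(4x)&-2/x\\[2pt]
1&-2/3+47/(18x)&28/(3x)
\end{array}
\ee
The beta function $de_0/d\ln\Lambda$, at fixed physical charge and masses, is
$e^3/16\pi^2$ times the coefficient of $\ln\Lambda^2$ in (\ref{master}).

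In quadratic gravity only the constants in (\ref{table}) give logarithms. By
(\ref{stelle}) the two-loop term is $10\,\widetilde Q_2(\infty)f_2^2e^3/(4\pi)^4$,
with $10\,\widetilde Q_2(\infty)=-\frac{10}9,-\frac{25}{36},-\frac{20}3$ for
the three spins. Each graph is proportional to the Dynkin index of the
representation in its charged loop, so these numbers fix the result for any
gauge group. Let $C_A$ be the adjoint Casimir, and $T_F$ and $T_S$ the total
indices of Dirac fermions and complex scalars. Weyl fermions and real scalars
count one half. The case $j=1$ is realized by $SU(2)$ with a minimally coupled
real Higgs triplet, whose neutral component does not mix with the graviton. It
has $C_A=2$ and $T_S=1$, and its ultraviolet divergences are those of the
unbroken phase. The coefficient of $C_A$ is hence
$\frac12(-\frac{20}3+\frac{10}9)=-\frac{25}9$, and
\be\label{betaquad}
\beta=\frac{b\,e^3}{(4\pi)^2}
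-\frac{5f_2^2e^3}{36(4\pi)^4}\left(20C_A+5T_F+8T_S\right),
\ee
with $b=-\frac{11}3C_A+\frac43T_F+\frac13T_S$. The usual two-loop gauge and
Yukawa terms are to be added. There is no dependence on $f_0$ or on $\xi$.

A beta function in gravity refers to a unit of length, and we must say which.
Unlike $Q$, the kernel $\mu$ is tied to the form (\ref{metric}) with
$\langle\sigma\rangle=0$. A diffeomorphism cannot move a pole, so another
gauge or parametrization changes the masses only through a constant term
$\propto\delta_{\mu\nu}$ in the average metric. This rescales them all by a
common factor and shifts the two-loop coefficient by a multiple of $b$. A
redefinition $e\to e(1+\mathrm{const}\,f_i^2)$ would do the same, but we have
fixed $e$ by the absence of a one-loop correction. Hence (\ref{betaquad}) is
unambiguous when $b=0$, and so is the ratio of the beta functions of two gauge
factors.

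In general the ambiguity is removed by measuring $\Lambda$ in units of the
bare mass $m_0$ of a fermion. For $j=1/2$, (\ref{mu}) gives
\be\label{muD}
\mu_2\simeq-\frac1{16}-\frac1{8x},\qquad\mu_0\simeq1-\frac3x ,
\ee
so that $(4\pi)^2d\ln m_0/d\ln\Lambda=\frac58f_2^2+\frac1{12}f_0^2$. The
invariant two-loop coefficient is that of (\ref{betaquad}) plus $b$ times this
expression. For spinor QED,
\be\label{inv}
\frac{de}{d\ln(\Lambda/m_0)}=\frac{e^3}{12\pi^2}
\left[1+\frac{5f_2^2+4f_0^2}{48(4\pi)^2}\right],
\ee
again omitting nongravitational corrections. This also follows directly from
the gauge independent limits $Q_2\to1/72$ and $Q_0\to-4/3$ of (\ref{QD}). For
$m\gg M_2,M_0$ the same bracket multiplies
$\partial e_{phys}^{-2}/\partial\ln m_0$, the quantity in the low energy
theorem for the Higgs coupling to two photons \cite{SVVZ}.

These results can be tested against the literature in four ways. First, at
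small $x$ the kernels are $Q_2=\bar\xi x/12$ and $Q_0=(6\bar\xi-4/15)x$ for
the scalar, and $Q_2=-x/72$ and $Q_0=-7x/15$ for the electron. The same values
follow from the Drummond-Hathrell action \cite{DH} and its scalar analogue, as
given in \cite{BDS}, since per unit volume
\bq
\sqrt g\,RF_g^2&\to&-k^2B^2\big(\overline{\tr h^2}+72\,\overline{\sigma^2}\big),\nn
\sqrt g\,W_{\mu\nu\alpha\beta}F_g^{\mu\nu}F_g^{\alpha\beta}
&\to&\tfrac23k^2B^2\,\overline{\tr h^2}.\nonumber
\eq
Second, we may replace $\bo$ by a photon. The combination
$(Y-x/3)+\frac13(x+\frac43A_1)$ tends to $4/3$, and with three polarizations
this gives the known term $e^5/64\pi^4$ of scalar QED. Third, for $j=1$ one
has $\mu_2\to1/8$ and $\mu_0\to1$. The ratio of a fermion mass to the $W$ mass
then implies that a Yukawa coupling has the anomalous dimension
$15f_2^2/8(4\pi)^2$, with no $f_0^2$ term, as found in \cite{SS}. Fourth, the
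$W^2$ anomaly coefficient of a gauge theory has the two-loop correction
$c_1e^2/(4\pi)^2$ per gauge boson, with
$c_1=-\frac29(C_A-\frac78T_F-\frac12T_S)$ \cite{JO}. Our three coefficients
obey the single identity
\be
-\frac5{36}(20C_A+5T_F+8T_S)=-15c_1+\frac53b .
\ee
A linear relation of this kind is what gradient flow \cite{JO} suggests, since
that anomaly drives the running of $f_2$. We use it only as a check and have
not derived it from gradient flow.

We now turn to Einstein gravity, where
\be
\mathcal I[\widetilde Q]=\frac{2G}{\pi}\int dk^2
\Big(5\widetilde Q_2-\frac1{24}\widetilde Q_0\Big).
\ee
For the electron the integrand behaves as $-\frac{25}{72}-\frac{11}{3x}$. The
constant gives a quadratic divergence, which depends on the damping functions
but not on $m$ and is absorbed in $e_0$. The next term gives
\be\label{betacut}
\beta=\frac{e^3}{12\pi^2}\left(1-\frac{11Gm^2}{2\pi}\right)
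\ee
for every choice of these functions. It also governs quadratic gravity at
scales between $m$ and $M_{2},M_0$. For the scalar the corresponding term in
$\beta$ is $(2-\frac23\xi+2\xi^2)Gm^2e^3/8\pi^3$.

Both expressions assume minimal bare couplings to the photon. In an effective
theory this is a statement about the scheme, since a loop can induce a finite
Pauli term, or a finite $|\phi|^2F^2$ term for the scalar. Such terms are
undetermined in the sense of Jackiw \cite{Jackiw} and must be fixed by a
measurement. Let us do this for the electron. A bare anomalous moment $a_0$
adds $-a_0\Sigma/2m$ to the Dirac operator, where
$\Sigma=\frac12\sigma^{\mu\nu}F_{\mu\nu}$. It changes $\Gamma_1$ by
$\frac12a_0\Tr[\Sigma(\Pi^2-\Sigma+m^2)^{-1}]$, and since $\tr\Sigma^2=8B^2$
it changes $b$ by $4a_0$. We therefore need the physical moment $a_e$ in our
regularization.

The conformal mode acts as a massless scalar with Yukawa coupling
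$y_\sigma^2=m^2k^2D_0/12=-4\pi Gm^2/3$. Its contribution to $a_e$ is
$3y_\sigma^2/16\pi^2$ \cite{Leveille}, that is, $-Gm^2/4\pi$.

For spin two we use (\ref{vertices}) with $\mathbf S=\bt/2$, $\bt$ being the
Pauli matrices. On our chirality, eliminating the other two spinor components
shows that an anomalous moment adds to $H$ the on-shell term
\be
\frac{a_e}{m^2}(p_4+i\bt\!\cdot\!\bp)\,\bt\!\cdot\!\bB\,(p_4-i\bt\!\cdot\!\bp)
=\frac{a_e}{m^2}\,\bt\cdot O\bB .
\ee
Here $O\bB=(p_4^2-\bp^2)\bB+2\bp(\bp\cdot\bB)-2p_4\,\bp\times\bB$, and
$O^TO=m^4$. We expand $V_-\mathcal GV_+$ to first order in $\bB$, with
$\mathcal G=(k^2+2kp_4)^{-1}$. For this we use the product of Weyl symbols
$\alpha\gamma+\frac i2F_{\mu\nu}\,\partial\alpha/\partial p_\mu\,
\partial\gamma/\partial p_\nu$ and the polarization sum
$\epsilon_{il}\epsilon_{rs}\to\frac12(\delta_{ir}\delta_{ls}
+\delta_{is}\delta_{lr})-\frac13\delta_{il}\delta_{rs}$. The spin dependent
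part is $\bt\cdot M\bB$, where
\bq
M\bB&=&\mathcal G\Big[\bp^2\bB+\frac13\bp(\bp\cdot\bB)
+\frac{5k}6\bp\times\bB+\frac{5k^2}{24}\bB\Big]\nn
&&+\,k\,\mathcal G^2\Big[\frac23\bp(\bp\cdot\bu)-\frac43\bp^2\bu
+\frac{5k}{12}\bp\times\bu\Big]\nonumber
\eq
and $\bu=\bp\times\bB-(p_4+k)\bB$. The spin dependent terms omitted from $V_2$
average to zero over polarizations and directions of $k$. Projecting on $O$,
the contribution to $a_e$ is $-(3m^2)^{-1}\int d^4k\,(2\pi)^{-4}D_2\,\tr(O^TM)$,
with
\bq
\tr(O^TM)&=&\mathcal G\,\bp^2\Big(4p_4^2-\frac23p^2-\frac{10}3kp_4\Big)\nn
&&+\,\frac5{24}k^2\mathcal G\,(4p_4^2-p^2)\nn
&&+\,\frac16k\,\mathcal G^2\bp^2\big(20p_4p^2+32kp_4^2\nn
&&\qquad\qquad-\,7kp^2+10k^2p_4\big).
\eq
Put $x=(1-\lambda)^2/\lambda$ with $0<\lambda<1$. In Chebyshev polynomials of
the second kind, which are orthonormal on the three-sphere,
$k^2\mathcal G=(1-\lambda)\sum_n(-i\sqrt\lambda)^nU_n(\cos\theta)$. The terms
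in $\mathcal G^2$ reduce to this after one integration by parts in
$\cos\theta$. The angular average is
\be
\langle\tr(O^TM)\rangle=m^2\lambda^2
\left[\frac{5-\lambda}{4(1-\lambda)}-\frac58\right].
\ee
Its integral over $x$, with $|dx|=(1-\lambda^2)\,d\lambda/\lambda^2$,
converges and equals $5m^2/4$. The spin-two contribution is thus
$-5Gm^2/6\pi$, and altogether $a_e=a_0-13Gm^2/12\pi$.

We can now add $3a_0$ inside the bracket of (\ref{betacut}) and eliminate it:
\be\label{betaE}
\beta=\frac{e^3}{12\pi^2}\left(1+3a_e-\frac{9Gm^2}{4\pi}\right).
\ee
Here $m$ is the pole mass and $a_e$ is the physical anomalous moment at zeroth
order in $e^2$. No finite one-loop redefinition of the mass or of the Pauli
coupling can change this expression.

This allows a comparison with dimensional regularization. There, without a
Pauli term in the action, $a_e=7Gm^2/4\pi$ \cite{BG}, and (\ref{betaE})
predicts the factor $1+3Gm^2/\pi$. Reference \cite{BL} quotes
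$1+5Gm^2/2\pi$, and the difference can be traced completely. In
$d=4-2\varepsilon$, the two-loop graphs of \cite{BL} contribute
$-5Gm^2e^2/24\pi^3\varepsilon$ to $Z_3$. The gravitational mass counterterm is
not among the counterterm graphs included there. By (\ref{muD}),
$\delta m^2/m^2=-(Gm^2/\pi)\ln\Lambda^2$, so it adds
$2Gm^2e^2/24\pi^3\varepsilon$. A two-loop pole also enters the beta function
with a factor two. This factor is missing in \cite{BL}, whose $e^5$ term is
accordingly half the standard one. With both changes their pole gives
$Gm^2e^3/4\pi^3$, exactly as (\ref{betaE}) requires. The agreement ties our
kernels to two independent diagrammatic calculations.

We close with the question raised in \cite{RW,Toms10}. Gravitons do change the
logarithmic running of a gauge coupling, and the effect cannot be shifted away
as a surface term. It starts at order $e^3$, however, and is suppressed by
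$f_i^2/16\pi^2$ or $Gm^2$ relative to the one-loop term. It can decide the
sign of the beta function when $b$ vanishes, but it cannot make QED
asymptotically free while gravity is weakly coupled. Our analysis is
perturbative and makes no claim about strongly coupled fixed points. Nor have
we recomputed the two-loop terms linear in $e$, which contain no charged loop
and were argued to vanish in \cite{NA}.

\begin{thebibliography}{99}
\bibitem{HV} G. 't Hooft and M. Veltman, Ann. Inst. H. Poincar\'e A {\bf 20},
69 (1974).
\bibitem{DN} S. Deser and P. van Nieuwenhuizen, Phys. Rev. D {\bf 10}, 401
(1974).
\bibitem{Donoghue} J. F. Donoghue, Phys. Rev. D {\bf 50}, 3874 (1994).
\bibitem{Stelle} K. S. Stelle, Phys. Rev. D {\bf 16}, 953 (1977).
\bibitem{RW} S. P. Robinson and F. Wilczek, Phys. Rev. Lett. {\bf 96}, 231601
(2006).
\bibitem{Pietrykowski} A. R. Pietrykowski, Phys. Rev. Lett. {\bf 98}, 061801
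(2007).
\bibitem{Toms07} D. J. Toms, Phys. Rev. D {\bf 76}, 045015 (2007).
\bibitem{EPR} D. Ebert, J. Plefka and A. Rodigast, Phys. Lett. B {\bf 660},
579 (2008).
\bibitem{Toms10} D. J. Toms, Nature {\bf 468}, 56 (2010).
\bibitem{EM} J. Ellis and N. E. Mavromatos, Phys. Lett. B {\bf 711}, 139
(2012).
\bibitem{ADE} M. M. Anber, J. F. Donoghue and M. El-Houssieny, Phys. Rev. D
{\bf 83}, 124003 (2011).
\bibitem{Felipe} J. C. C. Felipe, L. C. T. Brito, M. Sampaio and M. C. Nemes,
Phys. Lett. B {\bf 700}, 86 (2011).
\bibitem{FT} E. S. Fradkin and A. A. Tseytlin, Nucl. Phys. B {\bf 201}, 469
(1982).
\bibitem{FLP} S. Folkerts, D. F. Litim and J. M. Pawlowski, Phys. Lett. B
{\bf 709}, 234 (2012).
\bibitem{NA} G. Narain and R. Anishetty, arXiv:1211.5040.
\bibitem{Eichhorn} A. Eichhorn, arXiv:2606.21522.
\bibitem{BL} L. I. Bevilaqua, M. Dias, A. C. Lehum, C. R. Senise Jr.,
A. J. da Silva and H. Souza, arXiv:2105.12577, Eqs. (18)--(23).
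\bibitem{NAB} {\it Gravitational corrections to the two-loop beta function in
a non-Abelian gauge theory}, arXiv:2408.02512.
\bibitem{DS} G. V. Dunne and C. Schubert, arXiv:hep-th/0205004.
\bibitem{SS} A. Salvio and A. Strumia, arXiv:1403.4226 and arXiv:1705.03896.
\bibitem{tH} G. 't Hooft, Phys. Rev. D {\bf 14}, 3432 (1976).
\bibitem{DD} A. D'Adda and P. Di Vecchia, Phys. Lett. B {\bf 73}, 162 (1978).
\bibitem{AHS} M. F. Atiyah, N. J. Hitchin and I. M. Singer, Proc. R. Soc.
Lond. A {\bf 362}, 425 (1978).
\bibitem{Schwinger} J. Schwinger, Phys. Rev. {\bf 82}, 664 (1951).
\bibitem{SVVZ} M. A. Shifman, A. I. Vainshtein, M. B. Voloshin and
V. I. Zakharov, Sov. J. Nucl. Phys. {\bf 30}, 711 (1979).
\bibitem{DH} I. T. Drummond and S. J. Hathrell, Phys. Rev. D {\bf 22}, 343
(1980).
\bibitem{BDS} F. Bastianelli, J. M. D\'avila and C. Schubert,
arXiv:0812.4849, Eqs. (1.6) and (1.8).
\bibitem{JO} I. Jack and H. Osborn, Nucl. Phys. B {\bf 343}, 647 (1990). The
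coefficient is reproduced in arXiv:1712.05388.
\bibitem{Jackiw} R. Jackiw, Int. J. Mod. Phys. B {\bf 14}, 2011 (2000).
\bibitem{Leveille} J. P. Leveille, Nucl. Phys. B {\bf 137}, 63 (1978).
\bibitem{BG} F. A. Berends and R. Gastmans, Phys. Lett. B {\bf 55}, 311
(1975).
\end{thebibliography}

\end{document}
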